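\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\UU}{\mathsf U}
\newcommand{\Ant}{\mathsf S}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[On the rectangular finite $W$-algebras for $Q(n)$]
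{On the rectangular finite $W$-algebras for the Lie superalgebra $Q(n)$:
a short proof of the Yangian realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Poletaeva and V.~Serganova showed that the finite $W$-algebra of the queer
Lie superalgebra $Q(n)$, attached to a nilpotent element all of whose Jordan
blocks have size $l$, is a quotient of the super-Yangian of $Q(n/l)$. We give a
short self-contained proof of their theorem, with the same explicit quotient map.
\end{abstract}

\maketitle

\section{Introduction}

Finite $W$-algebras quantize transversal slices to nilpotent orbits. They go back
to B.~Kostant \cite{Ko}, who treated the regular orbit, and were defined for all
orbits by A.~Premet \cite{Pr}. L.~Zhao \cite{Z} extended the construction to the
queer Lie superalgebra $Q(n)$.

In type $A$ these algebras are quotients of Yangians or shifted Yangians.
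E.~Ragoucy and P.~Sorba \cite{RS} found this for \emph{rectangular} nilpotent
elements, whose Jordan blocks all have one size, and J.~Brundan and A.~Kleshchev
\cite{BK} settled the general case. The analogous results for $\gl(m|n)$ are due
to C.~Briot and E.~Ragoucy \cite{BR}, to J.~Brown, J.~Brundan and S.~Goodwin
\cite{BBG}, and to Y.~Peng \cite{Pe}.

For $Q(n)$ the relevant algebra is M.~Nazarov's super-Yangian \cite{N1}. Let
$n=Nl$, and let $W_\chi$ be the finite $W$-algebra of $Q(n)$ for $N$ Jordan blocks
of size $l$. E.~Poletaeva and V.~Serganova proved in \cite{PS1} for $N=1$, and in
\cite[Theorem 4.2 and Section 5]{PS2} for all $N$, that
$$
W_\chi\;\cong\;\UU^{\otimes l}\circ\Delta_l^{\op}\bigl(Y(Q(N))\bigr)
\;=\;\ev^{\otimes l}\circ\Delta_l\bigl(Y(Q(N))\bigr).
$$
The maps in this formula are recalled in Section 4. The result is applied in
\cite{PS3} and \cite{CH}, and we know of no other proof of it. The argument in
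\cite{PS2} computes the leading terms and the Harish-Chandra images of certain
elements of $W_\chi$ by four inductions, two of which are double inductions.
Further inductions deal with the Yangian. It also needs two results of \cite{PS1}:
a criterion for generating $W_\chi$ (Proposition 2.7) and the injectivity of the
Harish-Chandra homomorphism (Theorem 3.1).

In this note we prove the same statement (Theorem \ref{main}) from three
observations.
\begin{enumerate}
\item The generators of $W_\chi$ form the corner block of $(1-tH)^{-1}$, where $H$
is a block Hessenberg matrix (Lemma \ref{corner}) and $t$ is a variable that
anticommutes with odd elements. Their leading terms and Harish-Chandra images are
read off from $H$, and the four inductions are not needed.
\item In the same variable, the comultiplication of the Yangian is the product of
$N\times N$ matrices, and its two homomorphisms to $U(Q(N))$ are given by a linear
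matrix polynomial and the inverse of one (Lemma \ref{yang}).
\item One elementary lemma, applied at two points, replaces both results of
\cite{PS1} (Lemma \ref{restr}).
\end{enumerate}
We use without proof only the PBW theorem and the existence of the Hopf structure
and of the evaluation homomorphism of the Yangian. Along the way we recover the
generators of $W_\chi$ and the isomorphism $\Gr W_\chi\cong S(\g^\chi)$ obtained in
\cite{PS2} (Theorem \ref{gen}).

Several ideas are borrowed. The generators, the plan of comparing their
Harish-Chandra images with the comultiplication, the device of adding an even
generator to its odd partner, and the expression of $\UU$ through the antipode all
come from \cite{PS1,PS2}. The relations \eqref{serg} are a matrix form of those of
A.~Sergeev \cite{S}. For $\gl(n)$, Hessenberg matrices and the factorization of the
Miura transform appear in \cite[Section 12]{BK} and \cite{AM}, and the corner of
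the inverse matrix appears in \cite{DKV}. Our variable $t$ imitates the odd
derivation in supersymmetric Miura transforms; see \cite{MRS}. Lemma \ref{restr} is
a variant of Premet's leading term argument, adapted to superalgebras in
\cite[Section 2]{PS1}. Its use at a generic point is an infinitesimal form of the
usual proof that Miura maps are injective; see \cite{Nak}. Nazarov uses such a point
for a Jacobian computation in \cite[Section IV]{N2}.

\section{Finite $W$-algebras for even good gradings}

We work over $\C$. Subspaces and subalgebras are $\Z_2$-graded, and ``homogeneous''
refers to the parity, which is denoted by $\bar x$. Brackets, tensor products,
symmetric algebras, derivations and anti-homomorphisms follow the sign rule.

Let $\g$ be a finite-dimensional Lie superalgebra and let $\chi\in\g^*$ be even.
Put $\g^\chi=\{y\in\g \mid \chi([\g,y])=0\}$. We only meet good gradings that are
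even, so we divide all the customary degrees by $2$. Thus we fix a grading
$\g=\bigoplus_{j\in\Z}\g_j$, put
$$
\m=\bigoplus_{j<0}\g_j,\qquad \p=\bigoplus_{j\ge0}\g_j,\qquad
\n=\bigoplus_{j>0}\g_j,
$$
and assume that $\chi(\g_j)=0$ for $j\neq-1$ and that $\g^\chi\subset\p$.

Let $I_\chi\subset U(\g)$ be the left ideal generated by all $x-\chi(x)$ with
$x\in\m$. The sign $\equiv$ always means congruence modulo $I_\chi$. The PBW theorem
gives $U(\g)=U(\p)\oplus I_\chi$, and we write $\pi$ for the projection onto $U(\p)$.

\begin{definition}
The \emph{finite $W$-algebra} is $W_\chi=\End_{U(\g)}(U(\g)/I_\chi)^{\op}$. As usual,
evaluation at the class of $1$ identifies it with the following subalgebra of $U(\p)$:
\begin{align*}
W_\chi&=\{w\in U(\p)\mid xw\equiv\chi(x)w \text{ for all } x\in\m\}\\
&=\{w\in U(\p)\mid \pi([x,w])=0 \text{ for all } x\in\m\}.
\end{align*}
The \emph{Harish-Chandra homomorphism} $\vartheta:U(\p)\to U(\g_0)$ is induced by
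$\p\to\p/\n=\g_0$.
\end{definition}

The \emph{Kazhdan filtration} of $U(\g)$ is defined by giving $\g_j$ the degree
$j+1$. The associated graded algebras are $\Gr U(\g)=S(\g)$ and $\Gr U(\p)=S(\p)$,
and $\Gr W_\chi$ is a subalgebra of $S(\p)$.

\begin{lemma}\label{restr}
Let $\uu$ be a subspace of $\p$. Suppose that some even $\xi\in\g^*$ satisfies
\begin{enumerate}
\item $\xi=\chi$ on $\m$, and $\xi=0$ on $\uu$;
\item $\xi([\m,y])\neq0$ for every nonzero homogeneous $y\in\uu$.
\end{enumerate}
Then the projection $S(\p)\to S(\p/\uu)$ is injective on $\Gr W_\chi$.
\end{lemma}

\begin{proof}
For $x\in\m$ let $D_x$ be the derivation of $S(\p)$ such that
$D_x(y)=\pi([x,y])\in\p\oplus\C$ for $y\in\p$. Since $\chi$ is supported in Kazhdan
degree $0$, the map $\pi$ preserves the filtration. It induces the algebra
homomorphism $S(\g)\to S(\p)$ that is the identity on $\p$ and $\chi$ on $\m$. For
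$x\in\g_j$ the operator $\ad x$ shifts the filtration by $j$ and induces $\ad x$ on
$S(\g)$. Taking leading terms in $\pi([x,w])=0$, we see that every $D_x$ annihilates
$\Gr W_\chi$.

Choose a homogeneous basis $\{u_j\}$ of $\uu$. By (2) there are homogeneous
$x_i\in\m$ with $\xi([x_i,u_j])=\delta_{ij}$. Extend $\{u_j\}$ to a basis of $\p$ by
homogeneous vectors $v_k$ such that $\xi([x_i,v_k])=0$ for all $i$. Regard $S(\p)$ as
the polynomial superalgebra in the variables $u_j$ and $v_k-\xi(v_k)$, graded by the
ordinary degree in these variables. By (1), the constant term of $\pi(z)$ is $\xi(z)$
for every $z\in\g$. Therefore
$$
D_{x_i}=\partial/\partial u_i+(\text{an operator preserving the degree}).
$$
Hence, if $0\neq F\in\Gr W_\chi$, the component of $F$ of lowest degree is killed by
all $\partial/\partial u_i$. So this component does not involve the $u_i$, and $F$
remains nonzero when all $u_i$ are set to $0$.
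\end{proof}

\section{The Lie superalgebra $Q(n)$}

From now on $\g=Q(n)$, the subalgebra of $\gl(n|n)$ formed by the matrices
$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$. By the \emph{matrix} of
an even element we mean $A$, and by that of an odd element we mean $B$. Let $e_{ab}$
and $f_{ab}$ be the even and the odd element whose matrix is the matrix unit $E_{ab}$.
Then
\begin{equation}\label{br}
\begin{aligned}
[e_{ab},e_{cd}]&=\delta_{bc}e_{ad}-\delta_{ad}e_{cb},\qquad&
[e_{ab},f_{cd}]&=\delta_{bc}f_{ad}-\delta_{ad}f_{cb},\\
[f_{ab},e_{cd}]&=\delta_{bc}f_{ad}-\delta_{ad}f_{cb},&
[f_{ab},f_{cd}]&=\delta_{bc}e_{ad}+\delta_{ad}e_{cb}.
\end{aligned}
\end{equation}

Let $n=Nl$. We cut an $n\times n$ matrix $M$ into $N\times N$ blocks $M_{[i,j]}$,
where $1\le i,j\le l$. Let $J$ have identity blocks in the positions $[i,i+1]$ and
zeros elsewhere. Up to conjugation, $J$ is the only nilpotent matrix whose Jordan
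blocks all have size $l$. The corresponding even nilpotent functional is
$$
\chi\begin{pmatrix}A&B\\B&A\end{pmatrix}=\tr(AJ).
$$
The (halved) Dynkin grading places the block $[i,j]$ in $\g_{j-i}$. Thus $\m$
consists of the strictly lower, and $\p$ of the upper, block triangular elements. A
homogeneous element of $\g^\chi$ has a matrix that commutes or anticommutes with $J$,
so it lies in $\p$. These are the data of \cite[Section 3]{PS2}, with the index
$l(p-1)+i$ used there renamed $N(i-1)+p$.

Let $\rr\subset\p$ consist of the elements whose first block row is zero.

\begin{lemma}\label{two}
Both projections
$$
S(\p)\to S(\p/\n)=S(\g_0)\qquad\text{and}\qquad \rho:S(\p)\to S(\p/\rr)
$$
are injective on $\Gr W_\chi$. Moreover, $\p=\g^\chi\oplus\rr$.
\end{lemma}

\begin{proof}
For $\lambda\in\{0,1\}$ put $K=J+\lambda\operatorname{diag}(1_N,2\cdot1_N,\dots,l\cdot1_N)$
and $\xi\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)=\tr(AK)$. Then
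$\xi=\chi$ on $\m$ and $\xi=0$ on $\n$. If $\lambda=0$, then $\xi=0$ on all of $\p$.

Let $y\in\p$ be homogeneous with matrix $M$, and put $\varepsilon=(-1)^{\bar y}$. If
$x\in\m$ has the same parity and has matrix $L$, then
$\xi([x,y])=\tr\bigl(L(MK-\varepsilon KM)\bigr)$. For $x$ of the opposite parity
$\xi([x,y])=0$. So $\xi([\m,y])=0$ if and only if the blocks of $MK-\varepsilon KM$
above the diagonal vanish, that is,
$$
\lambda(j-\varepsilon i)\,M_{[i,j]}+M_{[i,j-1]}-\varepsilon M_{[i+1,j]}=0
\qquad(1\le i<j\le l).
$$
For $\lambda=1$ the coefficient $j-\varepsilon i$ is nonzero, so these equations
determine $M$ from its diagonal blocks. Thus Lemma \ref{restr} applies to $\uu=\n$.
For $\lambda=0$ they determine $M$ from its first block row, which can be arbitrary.
Thus Lemma \ref{restr} applies to $\uu=\rr$. In the latter case the solutions span
$\g^\chi$, because $\chi([\p,\p])=0$. Hence $\p=\g^\chi\oplus\rr$.
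\end{proof}

The first projection is $\Gr\vartheta$, so we obtain

\begin{corollary}\label{inj}
The homomorphism $\vartheta$ is injective on $W_\chi$.
\end{corollary}

\section{The super-Yangian of $Q(N)$}

The super-Yangian $Y=Y(Q(N))$ has generators $T^{(r)}_{i,j}$ of parity
$\bar\imath+\bar\jmath$, where $r\ge1$ and $i,j\in\{\pm1,\dots,\pm N\}$. Here
$\bar\imath=0$ for $i>0$ and $\bar\imath=1$ for $i<0$. We put
$T^{(0)}_{i,j}=\delta_{ij}$. The generators are subject to
\begin{equation}\label{sym}
T^{(r)}_{-i,-j}=(-1)^rT^{(r)}_{i,j}
\end{equation}
and to the quadratic relations \cite[(2.2)]{N1}, which we shall not need. By
\cite[Section 2]{N1}, $Y$ is a Hopf superalgebra. Its counit kills the generators,
and the opposite of its comultiplication $\Delta$ is
\begin{equation}\label{cop}
\Delta^{\op}(T^{(r)}_{i,j})=\sum_{s=0}^r\sum_{k=\pm1,\dots,\pm N}
T^{(r-s)}_{k,j}\otimes T^{(s)}_{i,k}.
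\end{equation}
By the same reference, there is a homomorphism $\ev:Y\to U(Q(N))$ that kills the
generators with $r>1$ and sends $T^{(1)}_{q,p}\mapsto-e_{pq}$ and
$T^{(1)}_{-q,p}\mapsto-f_{pq}$ for $p,q>0$.

We write $\Delta_l,\Delta_l^{\op}:Y\to Y^{\otimes l}$ for the iterated
comultiplications. Let $\Ant$ be the antipode of $Y$, and let $\alpha$ be the
anti-automorphism of $U(Q(N))$ that equals $-1$ on $Q(N)$. Then
$$
\UU=\alpha\circ\ev\circ\Ant:\;Y\to U(Q(N))
$$
is a homomorphism. Lemma \ref{yang}(b) shows that it is the map denoted by $U$ in
\cite{PS2}, where it is derived from \cite{NS}.

For an associative superalgebra $\mathcal A$ let $\sigma$ be the parity automorphism,
$\sigma(a)=(-1)^{\bar a}a$. By $\mathcal A[[t]]$ we mean the ring of series
$\sum_{r\ge0}t^ra_r$ with the multiplication rule
$$
a\,t=t\,\sigma(a)\qquad(a\in\mathcal A).
$$
Even linear maps are applied to matrices entrywise and to series coefficientwise.
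Matrices are multiplied in the ordinary way, without signs. For a square matrix $M$
over $\mathcal A$ we have
\begin{equation}\label{geom}
(1-tM)^{-1}=\sum_{r\ge0}t^rM^{(r)},\qquad\text{where}\quad
M^{(r)}=\sigma^{r-1}(M)\cdots\sigma(M)\,M,\quad M^{(0)}=1.
\end{equation}

Let $X$ be the $n\times n$ matrix over $U(Q(n))$ with entries $e_{ab}+f_{ab}$, and let
$G$ be the analogous $N\times N$ matrix over $U(Q(N))$. The even and odd parts of the
entry $X^{(r)}_{ab}$ are Sergeev's elements $e^{(r)}_{ab}$ and $f^{(r)}_{ab}$
\cite{S}: his recursion is just $X^{(r+1)}=\sigma^r(X)X^{(r)}$. The same notation is
used for $G$. Finally, define $N\times N$ matrices by
$$
Z^{(r)}_{pq}=T^{(r)}_{q,p}+T^{(r)}_{-q,p},\qquad Z(t)=\sum_{r\ge0}t^rZ^{(r)}.
$$
By \eqref{sym}, the even and odd parts of the $Z^{(r)}_{pq}$ generate $Y$. Note that
$\ev(Z(t))=1-tG$. We write $Z_k(t)$ and $G_k$ for the copies of $Z(t)$ and $G$ in the
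$k$-th factor of a tensor power.

\begin{lemma}\label{yang}
\textup{(a)} $\Delta_l^{\op}(Z(t))=Z_1(t)\cdots Z_l(t)$ and
$\Delta_l(Z(t))=Z_l(t)\cdots Z_1(t)$.

\textup{(b)} $\UU(Z(t))=(1+tG)^{-1}$. In other words,
$\UU(T^{(r)}_{q,p})=(-1)^re^{(r)}_{pq}$ and $\UU(T^{(r)}_{-q,p})=(-1)^rf^{(r)}_{pq}$
for $p,q>0$.
\end{lemma}

\begin{proof}
By \eqref{sym} we have $T^{(s)}_{q,-k}+T^{(s)}_{-q,-k}=(-1)^sZ^{(s)}_{kq}$ for $k>0$.
Grouping the terms $k$ and $-k$ in \eqref{cop} gives
$$
\Delta^{\op}(Z^{(r)}_{pq})=\sum_{s=0}^r\sum_{k=1}^N
\sigma^s\bigl(Z^{(r-s)}_{pk}\bigr)\otimes Z^{(s)}_{kq}.
$$
This says that $\Delta^{\op}(Z(t))=Z_1(t)Z_2(t)$. Exchanging the tensor factors gives
$\Delta(Z(t))=Z_2(t)Z_1(t)$, and (a) follows by iteration.

Let $\mu$ denote multiplication. The antipode axiom says that
$\mu\circ(\Ant\otimes\mathrm{id})\circ\Delta$ is the counit. Applying the
anti-homomorphism $\beta=\alpha\circ\ev$, we find that
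$\mu\circ(\beta\otimes\UU)\circ\Delta^{\op}$ is the counit as well. By (a) this gives
$\beta(Z(t))\,\UU(Z(t))=1$. Since $\beta(Z(t))=1+tG$, we obtain (b).
\end{proof}

We can now state the theorem of Poletaeva and Serganova. It is proved in the next
section.

\begin{theorem}\label{main}
Let $W_\chi$ be the finite $W$-algebra of $Q(n)$ attached to an even nilpotent element
all of whose Jordan blocks have size $l$, and let $N=n/l$. Then $W_\chi$ is isomorphic
to the image of
$$
\UU^{\otimes l}\circ\Delta_l^{\op}:\;Y(Q(N))\longrightarrow U(Q(N))^{\otimes l}.
$$
The homomorphism $\ev^{\otimes l}\circ\Delta_l$ has the same image.
\end{theorem}

\section{Generators of $W_\chi$ and their Harish-Chandra images}

Consider the block Hessenberg matrix
$$
H=\pi(X)=\begin{pmatrix}
X_{[1,1]}&X_{[1,2]}&\cdots&X_{[1,l]}\\
1&X_{[2,2]}&\cdots&X_{[2,l]}\\
&\ddots&\ddots&\vdots\\
0&&1&X_{[l,l]}
\end{pmatrix}.
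$$
The block $(H^{(m)})_{[l,1]}$ is $0$ for $m<l-1$ and $1$ for $m=l-1$. So we can define
$N\times N$ matrices $w^{(r)}$ over $U(\p)$, with $w^{(0)}=1$, by
\begin{equation}\label{w}
w^{(r)}=\bigl(H^{(l-1+r)}\bigr)_{[l,1]},\qquad
w(t)=\sum_{r\ge0}t^rw^{(r)},\qquad
\bigl((1-tH)^{-1}\bigr)_{[l,1]}=t^{l-1}w(t).
\end{equation}
By the \emph{components} of a matrix we mean the even and odd parts of its entries.

\begin{theorem}\label{gen}
The components of every $w^{(r)}$ belong to $W_\chi$, and those of
$w^{(1)},\dots,w^{(l)}$ generate $W_\chi$. Moreover, $\Gr W_\chi\cong S(\g^\chi)$.
\end{theorem}

\begin{lemma}\label{corner}
Let $C_r$ be the first block column of $X^{(r)}$. Then $\pi(C_r)$ is the first block
column of $H^{(r)}$, and the entries of its last block belong to $W_\chi$.
\end{lemma}

\begin{proof}
Regard $e_{ab}$ and $f_{ab}$ as multiples of the identity matrix. The relations
\eqref{br} then read
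$$
(e_{ab}-E_{ba})X=X(e_{ab}-E_{ba}),\qquad
(f_{ab}-E_{ba})X=\sigma(X)(f_{ab}+E_{ba}).
$$
Applying $\sigma^k$, we see that $e_{ab}-E_{ba}$ commutes with $\sigma^k(X)$ and that
$$
\bigl(f_{ab}+(-1)^{k+1}E_{ba}\bigr)\sigma^k(X)
=\sigma^{k+1}(X)\bigl(f_{ab}+(-1)^kE_{ba}\bigr).
$$
Passing through the factors of $X^{(r)}$ one at a time, we get
\begin{equation}\label{serg}
\begin{aligned}
(e_{ab}-E_{ba})X^{(r)}&=X^{(r)}(e_{ab}-E_{ba}),\\
\bigl(f_{ab}+(-1)^rE_{ba}\bigr)X^{(r)}&=\sigma(X^{(r)})(f_{ab}+E_{ba}).
\end{aligned}
\end{equation}

Now let $e_{ab}\in\m$. Then the first block column and the last block row of $E_{ba}$
are zero. So the first block columns in \eqref{serg} give
\begin{equation}\label{cong}
e_{ab}C_r\equiv\chi(e_{ab})C_r+E_{ba}C_r,\qquad
(-1)^rf_{ab}C_r\equiv-E_{ba}C_r,
\end{equation}
and the last block of $E_{ba}C_r$ is zero. Hence every entry $c$ of the last block of
$C_r$ satisfies $xc\equiv\chi(x)c$ for all $x\in\m$. As $I_\chi$ is a left ideal, this
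means that $\pi(c)\in W_\chi$.

Adding the two congruences \eqref{cong} cancels the term $E_{ba}C_r$:
$$
\sigma^r(X_{ab})\,C_r\equiv\chi(e_{ab})\,C_r=\sigma^r(H_{ab})\,C_r .
$$
For $e_{ab}\in\p$ we have $X_{ab}=H_{ab}$. Therefore
$C_{r+1}=\sigma^r(X)C_r\equiv\sigma^r(H)C_r\equiv\sigma^r(H)\pi(C_r)$. The last matrix
has entries in $U(\p)$, so $\pi(C_{r+1})=\sigma^r(H)\pi(C_r)$. This is the recursion
that defines the first block column of $H^{(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The first assertion is contained in Lemma \ref{corner}. Put $m=l-1+r$. Then
$$
w^{(r)}=\sum_{l=i_0,\,i_1,\,\dots,\,i_m=1}
\sigma^{m-1}(H_{[i_0,i_1]})\cdots\sigma(H_{[i_{m-2},i_{m-1}]})\,H_{[i_{m-1},i_m]}.
$$
Every nonzero block $H_{[i,j]}$, including the identity blocks, has Kazhdan degree
$j-i+1$. So each product has total degree $m+1-l=r$. The class $\tilde w^{(r)}$ of
$w^{(r)}$ in degree $r$ of $\Gr W_\chi$ is thus given by the same sum, computed in
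$S(\p)$.

The map $\rho$ kills the blocks $X_{[i,j]}$ with $2\le i\le j$. Its target $S(\p/\rr)$
is generated by the components of the blocks $X_{[1,j]}$, which have degree $j$. Let
$1\le r\le l$. If a nonzero product in the sum contains $X_{[1,r]}$, then for reasons
of degree all its other factors are identity blocks. There is exactly one such
product, with the index sequence $l,l-1,\dots,1,r,r-1,\dots,1$. Hence
$$
\rho(\tilde w^{(r)})=\sigma^{r-1}(X_{[1,r]})
+(\text{terms involving only } X_{[1,1]},\dots,X_{[1,r-1]}).
$$
By this triangularity, the components of
$\rho(\tilde w^{(1)}),\dots,\rho(\tilde w^{(l)})$ generate $S(\p/\rr)$. By Lemma
\ref{two}, $\rho$ is injective on $\Gr W_\chi$. So it is an isomorphism from
$\Gr W_\chi$ onto $S(\p/\rr)\cong S(\g^\chi)$, and the components of
$\tilde w^{(1)},\dots,\tilde w^{(l)}$ generate $\Gr W_\chi$. The filtration of $W_\chi$
starts in degree $0$, so their lifts generate $W_\chi$.
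\end{proof}

The algebra $\g_0$ is the direct sum of $l$ copies of $Q(N)$, one for each diagonal
block, and $\sigma$ is an automorphism of each copy. So we may identify $U(\g_0)$ with
$U(Q(N))^{\otimes l}$ by
$$
\sigma^{i-1}(X_{[i,i]})=G_{l+1-i}\qquad(1\le i\le l).
$$

\begin{theorem}\label{miura}
$\vartheta(w(t))=(1-tG_1)^{-1}\cdots(1-tG_l)^{-1}$.
\end{theorem}

\begin{proof}
The matrix $1-t\vartheta(H)$ is block bidiagonal, with the blocks $1-tX_{[i,i]}$ on the
diagonal and $-t$ below it. Its inverse $R$ therefore satisfies
$(1-tX_{[1,1]})R_{[1,1]}=1$ and $(1-tX_{[i,i]})R_{[i,1]}=tR_{[i-1,1]}$ for $i>1$. By
\eqref{w},
$$
t^{l-1}\vartheta(w(t))=R_{[l,1]}
=(1-tX_{[l,l]})^{-1}\,t\,(1-tX_{[l-1,l-1]})^{-1}\,t\cdots t\,(1-tX_{[1,1]})^{-1}.
$$
Move the $l-1$ separate factors $t$ to the left and cancel them. Exactly $i-1$ of them
pass $X_{[i,i]}$, which turns it into $\sigma^{i-1}(X_{[i,i]})=G_{l+1-i}$.
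\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{yang} and Theorem \ref{miura} give
\begin{align*}
\UU^{\otimes l}\circ\Delta_l^{\op}(Z(t))
&=(1+tG_1)^{-1}\cdots(1+tG_l)^{-1}=\vartheta(w(-t)),\\
\ev^{\otimes l}\circ\Delta_l(Z(t))
&=(1-tG_l)\cdots(1-tG_1)=\vartheta(w(t))^{-1}.
\end{align*}
By the first line, the image of $\UU^{\otimes l}\circ\Delta_l^{\op}$ is generated by the
components of the matrices $\vartheta(w^{(r)})$. By Theorem \ref{gen} this image is
$\vartheta(W_\chi)$, which is isomorphic to $W_\chi$ by Corollary \ref{inj}. A matrix
series with constant term $1$ has its coefficients in a given $\Z_2$-graded subalgebra
if and only if its inverse does. So the second line shows that
$\ev^{\otimes l}\circ\Delta_l$ has the same image.
\end{proof}

By Lemma \ref{corner}, $w^{(r)}=\pi(X^{(l-1+r)})_{[l,1]}$. The surjection
$\vartheta^{-1}\circ\UU^{\otimes l}\circ\Delta_l^{\op}$ sends $Z(t)$ to $w(-t)$, so it is
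the explicit map of \cite{PS2}:

\begin{corollary}
The assignments
$$
T^{(r)}_{q,p}\mapsto(-1)^r\pi\bigl(e^{(l-1+r)}_{n-N+p,\,q}\bigr),\qquad
T^{(r)}_{-q,p}\mapsto(-1)^r\pi\bigl(f^{(l-1+r)}_{n-N+p,\,q}\bigr),
$$
where $1\le p,q\le N$ and $r\ge1$, define a surjective homomorphism $Y(Q(N))\to W_\chi$.
\end{corollary}

\end{document}
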